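\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{e\,\arabic{section}.\arabic{equation}}

\newcommand{\CA}{$C^*$-algebra}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\M}{{\cal M}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\wh}{\widehat}

\title{Homomorphisms from $C(X)$ and the radius of comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

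\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a unital separable \CA\ with a tracial state and with no finite
dimensional representation, and let $X$ be a compact metric space. Suppose that
two unital homomorphisms $h_1,h_2:C(X)\to A$ agree in $KL$, on traces and on
determinants. We show that if every ball of radius $\sigma$ has measure greater
than the radius of comparison of $A$, for every trace, then
$$
\inf_{u}\ \sup_{\mathrm{Lip}(f)\le 1}\|uh_1(f)u^*-h_2(f)\|\le 2\sigma .
$$
Neither strict comparison, nor stable rank one, nor simplicity is assumed.
Lin's theorem for simple \CA s of tracial rank zero is a special case. The
constant $2$ is best possible, and so is the threshold. The error term cannot be
removed by adding the Cuntz semigroup to the invariant: there is a unitary $u$
in a simple AH-algebra of stable rank one such that $u$ and $-u$ agree on all of
these invariants, while their unitary orbits are at distance $2$.
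\end{abstract}

\section{Introduction}

Let $X$ be a compact metric space, let $A$ be a unital \CA\ and let
$h_1,h_2:C(X)\to A$ be unital monomorphisms. A basic question, which goes back
to Brown, Douglas and Fillmore, asks when $h_1$ and $h_2$ are approximately
unitarily equivalent. Extending earlier work with Gong (\cite{GL}), H. Lin
answered it for simple $A$ of tracial rank zero (\cite{Ln1}): the maps must have
the same class in $KL(C(X),A)$ and must agree on traces.

The class of targets has grown considerably since then. Once the de la
Harpe--Skandalis determinant is added to the invariant, the theorem holds for
tracial rank one and for rational tracial rank one (\cite{Ln2}, \cite{Ma},
\cite{LN}). Schafhauser (\cite{Sc}) introduced a method based on the
trace-kernel extension. With it Carri\'on, Gabe, Schafhauser, Tikuisis and White
(\cite{CGSTW}) treated simple ${\cal Z}$-stable targets and all separable nuclear
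domains satisfying the UCT. Hua and White (\cite{HW}) treated II$_1$ factors.
Elliott, Li and Niu (\cite{ELN}), using Szab\'o's uniqueness theorem
(\cite{Sz}), treated simple exact targets with a unique trace, stable rank one
and strict comparison.

In all of these results the target has strict comparison. Many simple \CA s do
not, among them Villadsen's algebras (\cite{Vi}) and certain crossed products by
minimal homeomorphisms of positive mean dimension. In general targets even unital
embeddings of ${\cal Z}$ need not be unique (\cite{Pag}). The failure of strict
comparison is measured by Toms' radius of comparison $\rc(A)$ (\cite{To1}). The
purpose of this paper is to determine how much of Lin's theorem remains true when
$\rc(A)>0$.

The answer is that the invariant determines a homomorphism down to a definite
scale, namely the radius $\sigma$ at which all balls in $X$ acquire measure greater
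than $\rc(A)$. Two homomorphisms with the same invariant have unitary orbits within
$2\sigma$ of each other on $1$-Lipschitz functions. The bound does not depend on the
dimension or the topology of $X$. When $\rc(A)=0$ and the maps are monomorphisms
into a simple \CA, $\sigma$ can be taken arbitrarily small and one obtains
approximate unitary equivalence.

We then show that this estimate cannot be improved. For each algebra in our class,
no threshold smaller than the radius of comparison works for all of its matrix
algebras. For each such algebra with stable rank one and $\rc(A)>0$, the
constant $2$ is sharp. The exclusion of finite dimensional representations is
necessary. One may still hope that, in stable rank one, exact uniqueness is
restored by adding the Cuntz semigroup to the invariant (compare \cite{Ca}). This
is false already for the circle, and in the strongest possible way.

The proof follows Schafhauser's division of the problem into a tracial part and a
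$KK$-theoretic part, and determinants enter as they do in \cite{CGSTW}. In those
papers strict comparison makes the given maps absorbing, and this is no longer
available. We instead move the point evaluations that occur in the stable
uniqueness theorem into balls of radius $\sigma$, and estimate the resulting error
by Parrott's completion theorem. This is the source of the sharp constant.

The paper is organized as follows. Section 2 fixes notation and Section 3 states
the results. Section 4 contains the facts about the tracial quotient that we need.
The main estimate is proved in Section 5, and its optimality in Section 6.

\section{Notation}

Throughout, $A$ is a unital \CA\ with nonempty tracial state space $T(A)$.

(1) Traces are extended to matrices without normalization. We write
$\wh a(\tau)=\tau(a)$, and $\rho_A:K_0(A)\to\Aff(T(A))$ for the induced map.
Inequalities between functions on $T(A)$ are pointwise. Since $T(A)$ is a Choquet
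simplex, $\Aff(T(A))$ has the Riesz interpolation property. Each
$f\in\Aff(T(A))$ equals $\wh h$ for some $h\in A_{s.a.}$ with $\|h\|\le 2\|f\|$
(\cite{CP}). By Bauer's principle, a lower semicontinuous affine function on
$T(A)$ attains its minimum at an extremal trace.

(2) For a rectangular matrix $x$ over $A$, its rank is
$d_\tau(x)=\lim_k\tau((x^*x)^{1/k})$, and $d(x)$ is the function
$\tau\mapsto d_\tau(x)$. This is the trace of the support projection of $x$ over
$\pi_\tau(A)''$, so it obeys the usual rank inequalities. It is affine in $\tau$
and jointly lower semicontinuous in $(x,\tau)$.

(3) The function $g_\ep$ is $0$ on $(-\infty,\ep]$, $1$ on $[2\ep,\infty)$ and
linear in between. Thus $g_\ep g_{2\ep}=g_{2\ep}$. For $a\ge0$ the functions
$\wh{g_\ep(a)}$ increase to $d(a)$ as $\ep\to0$. By compactness, if $f$ is
continuous and $f<d(a)$, then $f<\wh{g_\ep(a)}$ for all small $\ep$.

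(4) $\Her(a)$ is the hereditary subalgebra generated by $a\ge 0$, and $\precsim$ is
Cuntz subequivalence. If $\|a-b\|<t$ then $(a-t)_+\precsim b$. If $a\precsim b$
and $t>0$, there is $v$ with $v^*v=(a-t)_+$ and $vv^*\in\Her(b)$.

(5) The {\it radius of comparison} $\rc(A)\in[0,\infty]$ is the infimum of those
$r\ge0$ such that $d(a)+r<d(b)$ implies $a\precsim b$, for all
$a,b\in M_\infty(A)_+$. We use tracial states in this definition. For exact $A$ it
agrees with the definition in \cite{To1}, which uses quasitraces. One has
$\rc(M_n(A))=\rc(A)/n$.

(6) ${\cal R}$ is the class of unital separable \CA s $A$ with
$T(A)\ne\emptyset$, with no nonzero finite dimensional representation and with
$\rc(A)<\infty$. It is closed under passing to matrix algebras. If $A\in{\cal R}$
and $\tau$ is extremal, then $\pi_\tau(A)''$ is a II$_1$ factor.

(7) $\underline K(B)$ is the sum of the groups $K_i(B)$ and $K_i(B;\Z/m)$. By
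\cite{DL}, $KL(C(X),B)=\mathrm{Hom}_\Lambda(\underline K(C(X)),\underline K(B))$ for
separable $B$, and this group equals $KK(C(X),B)$ when $X$ is a finite polyhedron.

(8) $U_\infty(A)=\bigcup_nU(M_n(A))$, where $y$ is identified with $y\oplus1$. If
$y\in U_\infty(A)$ and $[y]=0$ in $K_1(A)$, write $y=\prod_j\exp(2\pi ia_j)$ with
$a_j$ selfadjoint. The determinant $\Delta(y)$ is the class of $\sum_j\wh{a_j}$ in
$\Aff(T(A))/\overline{\rho_A(K_0(A))}$ (\cite{HS}), and $\|\Delta(y)\|$ is the
distance from $\sum_j\wh{a_j}$ to $\rho_A(K_0(A))$.

(9) $A_\infty=\ell^\infty(A)/c_0(A)$ contains $A$ as the constant sequences. Put
$V=\ell^\infty(\Aff(T(A)))/c_0(\Aff(T(A)))$, with the quotient norm and order. It
has the Riesz interpolation property. The map $a\mapsto\wh a$ induces a positive
tracial map $(A_\infty)_{s.a.}\to V$. Put
$$
\|x\|_2=\|\wh{x^*x}\|^{1/2},\qquad J=\{x\in A_\infty:\|x\|_2=0\},\qquad \M=A_\infty/J,
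$$
and let $\pi:A_\infty\to\M$ be the quotient map. The map $a\mapsto\wh a$ is
faithful on $\M$.

(10) By the {\it diagonal argument} we mean the following standard fact. Consider
countably many conditions on countably many bounded variables in $\M$, each of the
form $q=0$ or $\wh q\ge f$, where $f\in V$ and $q$ is built from $*$-polynomials with
coefficients in $\M$ and continuous functional calculus. If any finitely many
conditions can be met within any tolerance, measured in $\|\cdot\|_2$ and in the
norm of $V$, then all can be met exactly.

(11) $O(x,\sigma)$ is the open ball in $X$, and
$\omega_f(\sigma)=\sup\{|f(x)-f(y)|:\mathrm{dist}(x,y)<\sigma\}$. For a unital
homomorphism $h:C(X)\to A$, $\mu_{\tau\circ h}$ is the probability measure given
by $\tau\circ h$. For two such homomorphisms put
$$
\Dist(h_1,h_2)=\inf_{u\in U(A)}\sup\{\|uh_1(f)u^*-h_2(f)\|:\ f:X\to\C
\text{ is $1$-Lipschitz}\}.
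$$
The $1$-Lipschitz functions form a compact set modulo constants and span a dense
subspace. So $\Dist(h_1,h_2)=0$ exactly when $h_1$ and $h_2$ are approximately
unitarily equivalent.

\section{The main results}

\subsection{Homomorphisms from $C(X)$}

\begin{Def}
Two unital homomorphisms $h_1,h_2:C(X)\to A$ {\it have the same invariant} if
$[h_1]=[h_2]$ in $KL(C(X),A)$, $\tau\circ h_1=\tau\circ h_2$ for all $\tau\in T(A)$,
and $\Delta(h_1(z)h_2(z)^*)=0$ for all $z\in U_\infty(C(X))$.
\end{Def}

Approximately unitarily equivalent maps have the same invariant. The third
condition follows from the first two if $K_1(C(X))=0$ or if $\rho_A(K_0(A))$ is
dense. Our main theorem is the following.

\begin{thm}\label{MT1}
Let $A\in{\cal R}$, let $X$ be a compact metric space, let $h_1:C(X)\to A$ be a
unital homomorphism and let $\sigma>0$. Suppose that
\begin{equation}\label{eball}
\mu_{\tau\circ h_1}(O(x,\sigma))>\rc(A)\qquad\text{for all }x\in X\text{ and }\tau\in T(A).
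\end{equation}
Then for every $\ep>0$ and every finite set ${\cal F}\subset C(X)$ there are $\dt>0$
and finite sets ${\cal G}\subset C(X)$ and ${\cal U}\subset U_\infty(C(X))$ with the
following property. Let $h_2:C(X)\to A$ be a unital homomorphism with $[h_1]=[h_2]$ in
$KL(C(X),A)$ and
$$
|\tau\circ h_1(g)-\tau\circ h_2(g)|<\dt,\qquad \|\Delta(h_1(z)h_2(z)^*)\|<\dt
$$
for all $g\in{\cal G}$, $\tau\in T(A)$ and $z\in{\cal U}$. Then there is a unitary
$u\in A$ such that
$$
\|uh_1(f)u^*-h_2(f)\|<2\omega_f(\sigma)+\ep\qquad\text{for all }f\in{\cal F}.
$$
\end{thm}

Consequently we obtain:

\begin{thm}\label{MT2}
Let $A\in{\cal R}$, and let $h_1,h_2:C(X)\to A$ be unital homomorphisms with the same
invariant. If {\rm(\ref{eball})} holds, then $\Dist(h_1,h_2)\le2\sigma$.
\end{thm}

Condition (\ref{eball}) already forces $\rc(A)<1$. So for a unital separable simple
infinite dimensional \CA\ with a trace, it is the only hypothesis.

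Suppose that $A$ is simple, $\rc(A)=0$ and $h_1$ is injective. Then (\ref{eball}) holds
for every $\sigma>0$. If $A$ is infinite dimensional and has tracial rank zero, then
$\rc(A)=0$ and $\rho_A(K_0(A))$ is dense, and the two theorems become Theorems 3.3
and 3.4 of \cite{Ln1}. The next statement illustrates the case $\rc(A)>0$.

\begin{Cor}\label{MC}
Let $A\in{\cal R}$.

{\rm(1)} Let $h_1,h_2:C(X)\to A$ have the same invariant, and suppose that
$\mu_{\tau\circ h_1}(O(x,\sigma))\ge c\sigma^k$ for all $x$, $\tau$ and
$0<\sigma\le\mathrm{diam}\,X$, where $c,k>0$. Then
$\Dist(h_1,h_2)\le2(\rc(A)/c)^{1/k}$.

{\rm(2)} Let $u,v\in A$ be unitaries with $\tau(u^n)=\tau(v^n)=0$ for all $n\ne0$ and
all $\tau$, with $[u]=[v]$ in $K_1(A)$ and with $\Delta(uv^*)=0$. Then
$\inf_{w\in U(A)}\|wuw^*-v\|\le2\pi\,\rc(A)$.
\end{Cor}

Part (1) is immediate from Theorem \ref{MT2}. Part (2) is the case of the circle with
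arc length, where $k=1$ and $c=1/\pi$.

\subsection{Optimality}

The next theorem shows that neither the threshold $\rc(A)$ nor the constant $2$ can be
lowered, even for monomorphisms from $C([0,1])$.

\begin{thm}\label{MT3}
Let $A\in{\cal R}$ with $\rc(A)>0$, and let $\ep>0$.

{\rm(1)} Let $0\le\theta<1$. There are $n$ and unital monomorphisms
$h_1,h_2:C([0,1])\to M_n(A)$ with the same invariant and with $\Dist(h_1,h_2)>1-\ep$,
such that
$$
\mu_{\tau\circ h_1}(O(x,\sigma))>\theta\cdot\rc(M_n(A))
$$
for all $x\in[0,1]$, all $\tau\in T(M_n(A))$ and all $\sigma>1/3$.

{\rm(2)} If $A$ has stable rank one, the same holds with $\theta=1$ and all
$\sigma>1/2$.
\end{thm}

The maps in Theorem \ref{MT3} are told apart by the Cuntz semigroup. The following
maps are not.

\begin{thm}\label{MT4}
There are a unital simple AH-algebra $A\in{\cal R}$ of stable rank one and a unitary
$u\in A$ with spectrum $\T$ such that the monomorphisms $C(\T)\to A$ given by $u$ and
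by $-u$ have the same invariant and induce the same map on Cuntz semigroups, while
$$
\|wuw^*-(-u)\|=2\qquad\text{for every unitary }w\in A.
$$
\end{thm}

\begin{Remark}
Theorem \ref{MT2} fails if finite dimensional representations are allowed. Let
$A=M_n(C(S^5))$ with $n$ large. Positive matrices over $C(S^5)$ satisfy $a\precsim b$
whenever $\mathrm{rank}\,a+2\le\mathrm{rank}\,b$ pointwise (\cite[Theorem 4.6]{To2}), so
$\rc(A)\le1/n$. Since $\pi_4(U(2))=\Z/2$ and $\tilde K^0(S^5)=0$, there are inequivalent
projections of rank two in $A$ with the same $K_0$-class. They define homomorphisms
$\C^2\to A$ which have the same invariant and satisfy (\ref{eball}) for every
$\sigma>0$, but are not approximately unitarily equivalent.
\end{Remark}

\subsection{Minimal dynamical systems}

Let $\alpha,\beta$ be minimal homeomorphisms of an infinite compact metric space $X$,
and let $j_\alpha:C(X)\to A_\alpha=C(X)\rtimes_\alpha\Z$ be the inclusion. By Tomiyama's
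theorem (\cite{Tm}), $\alpha$ and $\beta$ are flip conjugate exactly when
$\phi\circ j_\alpha=j_\beta\circ\chi$ for some isomorphism $\phi:A_\alpha\to A_\beta$ and
some automorphism $\chi$ of $C(X)$. Lin (\cite{Ln1}) obtained an approximate form of this
relation from $K$-theory and traces in the case of tracial rank zero. In general the
error is controlled by the mean dimension.

\begin{Cor}
Let $\phi:A_\alpha\to A_\beta$ be an isomorphism and $\chi$ an automorphism of $C(X)$ such
that $\phi\circ j_\alpha$ and $j_\beta\circ\chi$ have the same invariant. If
$\mu(O(x,\sigma))>\frac12\mathrm{mdim}(\alpha)$ for all $x$ and all $\alpha$-invariant
probability measures $\mu$, then $\Dist(\phi\circ j_\alpha,j_\beta\circ\chi)\le2\sigma$.
\end{Cor}

This follows from Theorem \ref{MT2} and Niu's inequality
$\rc(A_\alpha)\le\frac12\mathrm{mdim}(\alpha)$ (\cite{Ni}), since the measures
$\mu_{\tau\circ\phi\circ j_\alpha}$ are $\alpha$-invariant.

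\section{The tracial quotient}

In this section and the next, $A\in{\cal R}$. Every statement also applies to matrix
algebras over $A$.

The results of this section are auxiliary. Statements of this kind are known under
strict comparison or stable rank one (\cite{EHS}, \cite{Va}, \cite{Fu}), and under
subquadratic dimension growth (\cite{KT}). We need them under the sole assumption
$\rc(A)<\infty$, so we give proofs.

\begin{Lem}\label{Lcol}
Let $B\in M_L(A)_+$ with $d(B)\ge\rc(A)+3$, and let $C\in M_{L,1}(A)$. There are
arbitrarily small $y\in BM_{L,1}(A)$ such that $C+y$ is left invertible. In particular
$A$ has finite stable rank.
\end{Lem}

\begin{proof}
Choose $\eta>0$ with $d((B-\eta)_+)>\rc(A)+5/2$. For $t>0$ put $H=B-\eta-tCC^*$. Since
$d(C)\le1$, we have $d(H_+)>\rc(A)+3/2$. So there is $v\in M_{L,1}(A)$ with $v^*v=1$ and
$vv^*\in\Her(H_+)$. From $v^*Hv\ge0$ we get $v^*Bv\ge\eta$ and $t\|v^*C\|^2\le\|B\|$.
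Given $\lambda>0$, it follows that $v^*(C+\lambda Bv)$ is invertible when $t$ is large.
Take $y=\lambda Bv$. For the last assertion take $B=1_L$.
\end{proof}

\begin{Lem}\label{Lloc}
Let $\tau_0$ be an extremal trace, let $f\in\Aff(T(A))$ with $f(\tau_0)<0$ and let
$\ep>0$. There is $c\in M_\infty(A)_+$ with $d(c)\ge f$ on $T(A)$ and $d(c)<\ep$ on a
neighborhood of $\tau_0$.
\end{Lem}

\begin{proof}
Write $f=\wh h$ and fix an integer $K\ge\|h\|$. By the Dixmier property of
$\pi_{\tau_0}(A)''$ and Kaplansky's theorem, convex combinations $h'$ of unitary
conjugates of $h$ approximate the negative scalar $f(\tau_0)$ in $L^2(\tau_0)$. Choose
$h'$ such that the spectral measure of $[0,\infty)$ is less than $\ep/K$ at $\tau_0$. By
upper semicontinuity this persists near $\tau_0$. Since $f=\wh{h'}\le Kd(h'_+)$, the
element $c=h'_+\otimes1_K$ works.
\end{proof}

\begin{Prop}\label{Pgen}
Suppose that either {\rm(i)} $a,b\in A_+$ and $E=\overline{bAa}$, or {\rm(ii)} $a=b=1$ and
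$E=A_{s.a.}$. Then the set of $x\in E$ with $d_\tau(x)=\min\{d_\tau(a),d_\tau(b)\}$ for
all extremal $\tau$ is dense in $E$.
\end{Prop}

\begin{proof}
Fix $\dt>0$ and an integer $N$ with $N\dt\ge\rc(A)+3$. Put $\gamma=\dt/(3N^2)$. Call
$(x_0,\tau_0)\in E\times T(A)$ {\it deficient} if $\tau_0$ is extremal and
$d_{\tau_0}(x_0)+3\dt<\min\{d_{\tau_0}(a),d_{\tau_0}(b)\}$.

{\it Claim.} For each deficient pair there are an open neighborhood $U$ of $x_0$ and a
compact neighborhood $W$ of $\tau_0$ such that the open set
$$
G=\{x\in U: d_\tau(x)>d_{\tau_0}(x_0)+\gamma\text{ for all }\tau\in W\}
$$
is dense in $U$.

Assume the claim. For each integer $j\ge0$ consider the deficient pairs with
$j\gamma\le d_{\tau_0}(x_0)<(j+1)\gamma$. By separability they are covered by countably
many of their own neighborhoods $U\times W$. If $x$ lies in each of the corresponding
dense open sets $G\cup(E\setminus\overline U)$, then no pair $(x,\tau)$ is of this kind.
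Indeed, $(x,\tau)\in U\times W$ would give $x\in G$ and $d_\tau(x)>(j+1)\gamma$. Baire's
theorem, applied over all $j$ and $\dt=1,1/2,\dots$, now gives the proposition.

We prove the claim. Choose $\ep>0$ such that $g=g_{4\ep}(x_0^*x_0)$ satisfies
$\tau_0(g)>d_{\tau_0}(x_0)-\gamma$. Let $z_0=k(x_0^*x_0)x_0^*$, where
$k(t)=g_{2\ep}(t)/t$. Then $z_0x_0g=g$. Put
$$
a'=(1-g_\ep(x_0^*x_0))\,a\,(1-g_\ep(x_0^*x_0)),\qquad
b'=(1-g_\ep(x_0x_0^*))\,b\,(1-g_\ep(x_0x_0^*)).
$$
Then $a'\in\Her(a)$, $b'\in\Her(b)$ and $a'z_0=0=z_0b'$. Both $a'$ and $b'$ have rank
greater than $3\dt$ at $\tau_0$.

The weak closure of $\pi_{\tau_0}(\Her(a'))$ is a II$_1$ factor. By Kaplansky's theorem
and projectivity of the cone over $M_{2N}$, there is a contractive order zero map
$\zeta:M_{2N}\to\Her(a')$ with $\tau_0(\zeta(1))>3\dt$. Using order zero functional
calculus, put $s_j=g_\eta(\zeta)(e_{j1})$ for $1\le j\le N$ and
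$e=g_{2\eta}(\zeta(e_{11}))$. For small $\eta$,
$$
s_i^*s_je=\delta_{ij}e\qquad\text{and}\qquad\tau_0(e)>\dt/N.
$$
In case (ii), where $a'=b'$, replace $b'$ by $\sum_{j>N}\zeta(e_{jj})$, so that in
addition $b's_j=0$. In both cases $d_{\tau_0}(b')>\dt$. Lemma \ref{Lloc}, applied to
$\dt-\wh{g_{\eta'}(b')}$ for small $\eta'$, gives $c$ with $d(b'\oplus c)\ge\dt$ and a
compact neighborhood $W$ of $\tau_0$ on which
$$
Nd_\tau(c)<\gamma,\qquad \tau(e)>\dt/N,\qquad\tau(g)>d_{\tau_0}(x_0)-\gamma.
$$

Let $U=\{x\in E:\|z_0\|\,\|x-x_0\|<1\}$ and fix $x\in U$. Put
$$
z=(1+z_0(x-x_0))^{-1}z_0=z_0(1+(x-x_0)z_0)^{-1},\qquad S=x-xzx.
$$
Then $zxg=g$. Apply Lemma \ref{Lcol} to $B=(b'\otimes1_N)\oplus(c\otimes1_N)$ and the
column $C=(Ss_1,\dots,Ss_N,0)^t$. We obtain an arbitrarily small column
$y=(y_1,\dots,y_N,y')^t$ such that $y_j\in b'A$, $d(y')\le Nd(c)$ and $C+y$ is left
invertible. Let $t=\sum_jy_js_j^*$ in case (i) and $t=\sum_j(y_js_j^*+s_jy_j^*)$ in case
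(ii). Put $x'=x+t\in E$.

We have $tz_0=z_0t=0$, hence $tz=zt=0$. Therefore $zx'g=g$ and $x'-x'zx'=S+t$. Also
$(S+t)s_je=(Ss_j+y_j)e$. For $\tau\in W$ this gives
$$
\dt/N<d_\tau(e)=d_\tau((C+y)e)\le Nd_\tau(S+t)+\gamma,
$$
so $d_\tau(S+t)>2\gamma$. In the representation $\pi_\tau$, the kernel of
$S+t=x'(1-zx')$ contains both $\ker x'$ and the closed range of $g$. These subspaces meet
only in $0$, because $zx'$ is the identity on the second. Hence
$$
d_\tau(x')\ge d_\tau(g)+d_\tau(S+t)>d_{\tau_0}(x_0)+\gamma .
$$
So $x'\in G$ when $y$ is small, and the claim follows.
\end{proof}

The next lemma follows Thiel's method of realizing ranks through infima (\cite{Th1};
see also \cite{Th2}).

\begin{Lem}\label{Lrank}
Let $f\in\Aff(T(A))$ with $0\le f\le1$ and let $\ep>0$. There is a positive contraction
$a\in A$ with $f-\ep<\wh a\le d(a)<f+\ep$.
\end{Lem}

\begin{proof}
Let ${\cal D}=\{a\in M_\infty(A)_+:d(a)>f-\ep\}$. Let ${\cal E}$ be the set of
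$k\in\Aff(T(A))$ with $k\ge d(a)$ for some $a\in{\cal D}$. If $a\in{\cal D}$ and $\eta$ is
small, then $g_{2\eta}(a)\in{\cal D}$, so $\wh{g_\eta(a)}$ is a member of ${\cal E}$ below
$d(a)$. If $a,b\in{\cal D}$, then Proposition \ref{Pgen} and Bauer's principle give
$x\in\overline{bM_n(A)a}$ with $x^*x\in{\cal D}$, and $d(x)\le d(a),d(b)$. Thus ${\cal E}$ is
downward directed, and $\inf{\cal E}$ is upper semicontinuous and affine.

Let $\tau_0$ be extremal. Approximating a projection of trace $f(\tau_0)$ in
$\pi_{\tau_0}(A)''$, we find a positive contraction $b\in A$ with
$f(\tau_0)-\ep/2<\tau_0(b)\le d_{\tau_0}(b)<f(\tau_0)+\ep/2$. Lemma \ref{Lloc} gives $c$ with
$d(c)\ge f-\ep/2-\wh b$ and $d_{\tau_0}(c)<\ep/2$. Then $b\oplus c\in{\cal D}$. So
$\inf{\cal E}<f+\ep$ at extremal traces, and hence everywhere by Bauer's principle.

By compactness and directedness, some $k\in{\cal E}$ satisfies $k<f+\ep$. So some
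$b\in{\cal D}$ satisfies $d(b)<f+\ep$. Choose $x$ as in the first paragraph for the pair
$1_A,b$, and take $a=g_\eta(x^*x)$ with $\eta$ small.
\end{proof}

\begin{Prop}\label{Pproj}
Let $p,q\in\M$ be projections.

{\rm(1)} For $h\in\M_{s.a.}$ and $t\in\R$ there is a projection $e\in\M$ with
$f(h)\le e\le f'(h)$ for all continuous $f,f'$ such that $0\le f\le1_{(t,\infty)}\le f'\le1$.

{\rm(2)} If $\wh p\le\wh q$, there is $v\in\M$ with $v^*v=p$ and $vv^*\le q$. If
$\wh p=\wh q$, then $vv^*=q$.

{\rm(3)} If $f\in V$ and $0\le f\le\wh p$, there is a projection $e\le p$ with $\wh e=f$.

{\rm(4)} There is a projection $e\le p$ with $qe=0$ and $\wh e\ge\wh p-\wh q$.
\end{Prop}

\begin{proof}
(1) We may assume $t=0$. By Proposition \ref{Pgen} and Bauer's principle, $h$ has a
selfadjoint lift $(h_n)$ with $d(h_n)=1$. Choose $\ep_n\to0$ with
$\wh{g_{2\ep_n}(|h_n|)}>1-1/n$. Put $e_n=g_{\ep_n}(h_n)$. Then
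$0\le e_n-e_n^2\le1-g_{2\ep_n}(|h_n|)$, so $(e_n)$ defines the required projection.

(2) Lift $p$ to positive contractions $p_n$. Then $a_n=g_{1/2}(p_n)$ also lifts $p$. Since
$\wh{a_n}\le d(a_n)\le\wh{g_{1/4}(p_n)}$, we have $d(a_n)-\wh{a_n}\to0$ uniformly. Choose a
lift $(b_n)$ of $q$ in the same way, and positive $\dt_n\to0$ with
$\wh{a_n}-\dt_n<\wh{b_n}$. By Proposition \ref{Pgen} and Bauer's principle there are
$x_n\in\overline{b_nAa_n}$ with $d(x_n)>\wh{a_n}-\dt_n$. Functional calculus gives
$v_n\in\overline{b_nAa_n}$ with $v_n^*v_n=g_{\ep_n}(x_n^*x_n)$, where $\ep_n$ is so small that
$\wh{v_n^*v_n}>\wh{a_n}-\dt_n$.

In each $\pi_\tau(A)''$, both $a_n$ and $v_n^*v_n$ lie below the support projection of
$a_n$, and their traces are uniformly close to its trace. So $v=(v_n)$ satisfies $v^*v=p$.
Also $\tau(v_n^*(1-b_n)v_n)\le d_\tau(b_n)-\tau(b_n)$, so $vv^*\le q$. The last assertion
follows from faithfulness.

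(3) Represent $f$ by functions $0\le f_n\le1$. Lemma \ref{Lrank} gives positive
contractions $a_n$ with $\wh{a_n}-f_n\to0$ and $d(a_n)-\wh{a_n}\to0$ uniformly. They define
a projection of trace $f$. Now apply (2).

(4) Let $\ep>0$. By (1) there is a projection $e'$ with $g_{2\ep}(pqp)\le e'\le g_\ep(pqp)$.
Then $e'\le p$, $\|q(p-e')\|^2\le4\ep$ and $\wh{e'}\le\wh{g_\ep(qpq)}\le\wh q$. Apply the
diagonal argument to the projections $p-e'$.
\end{proof}

\begin{Prop}\label{Pmaps}
Let $X$ be a compact metric space.

{\rm(1)} Let $p\in\M$ be a projection and let $\lambda:C(X,\R)\to V$ be positive and linear
with $\lambda(1)=\wh p$. There is a homomorphism $\phi:C(X)\to\M$ with $\phi(1)=p$ and
$\wh{\phi(f)}=\lambda(f)$.

{\rm(2)} Unital homomorphisms $\phi,\psi:C(X)\to\M$ with $\wh{\phi(f)}=\wh{\psi(f)}$ for all
real $f$ are unitarily equivalent.

{\rm(3)} Every unitary in $\M$ has the form $\exp(2\pi ih)$ with $0\le h\le1$.

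{\rm(4)} The trace is an isomorphism $K_0(\M)\to V$. Moreover $K_1(\M)=0$ and
$K_*(\M;\Z/m)=0$.
\end{Prop}

\begin{proof}
(1) Let $\{f_i\}$ be a finite partition of unity with small supports, and pick $x_i$ in the
support of $f_i$. By \ref{Pproj}(3), $p$ is a sum of orthogonal projections $e_i$ with
$\wh{e_i}=\lambda(f_i)$. The homomorphisms $f\mapsto\sum_if(x_i)e_i$ solve the problem
approximately, and the diagonal argument applies.

(2) By the diagonal argument it suffices to treat finitely many real functions. So we may
assume that $X=[0,1]^k$. Put $D=5^k$. We claim that for any two homomorphisms with equal
traces, unital or not, there is a partial isometry $v\in\psi(1)\M\phi(1)$ with
\begin{equation}\label{eint}
v\phi(f)=\psi(f)v\quad(f\in C(X))\qquad\text{and}\qquad D\,\wh{v^*v}\ge\wh{\phi(1)}.
\end{equation}

Let $\ep>0$. Products of tent functions give a partition of unity $f_1,\dots,f_n$ whose
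supports have diameter less than $\ep$, each meeting at most $D$ supports, itself
included. Write $i\sim j$ if the supports of $f_i$ and $f_j$ meet. Let $t=1/(4D)$, so that
$\sum_ig_{2t}(f_i)\ge1$, and put $m_i=\wh{\phi(g_{2t}(f_i))}$. By \ref{Pproj}(1) there are
projections with
$$
\phi(g_{2t}(f_i))\le P_i\le\phi(g_t(f_i)),\qquad\psi(g_{2t}(f_i))\le Q_i\le\psi(g_t(f_i)).
$$

We choose mutually orthogonal projections $p_i\le P_i$ and mutually orthogonal projections
$q_i\le Q_i$ with $\wh{p_i}=\wh{q_i}$, by induction on $i$. Put
$l_i=m_i-\sum_{j<i,\,j\sim i}\wh{p_j}$. By \ref{Pproj}(4) there are projections
$p'\le P_i$ and $q'\le Q_i$, orthogonal to the earlier $p_j$ and $q_j$ respectively, with
traces at least $l_i$. By interpolation some element of $V$ lies above $0$ and $l_i$ and
below $\wh{p'}$ and $\wh{q'}$. Use \ref{Pproj}(3) to choose $p_i\le p'$ and $q_i\le q'$ with
this trace. Then $m_i\le\sum_{j\sim i}\wh{p_j}$, and summing gives
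$\wh{\phi(1)}\le D\sum_j\wh{p_j}$.

Choose $v_i$ with $v_i^*v_i=p_i$ and $v_iv_i^*=q_i$, and put $v=\sum_iv_i$. With $x_i$ in the
support of $f_i$,
$$
\psi(f)v-v\phi(f)=\sum_i(\psi(f)-f(x_i))v_i-\sum_iv_i(\phi(f)-f(x_i)).
$$
The terms of each sum are orthogonal for the trace, so each sum has $2$-norm at most
$\omega_f(\ep)$. The diagonal argument gives (\ref{eint}).

Now start with unital $\phi,\psi$, apply the claim again to $(1-v^*v)\phi$ and
$(1-vv^*)\psi$, and continue. Adding the first $n$ partial isometries gives an intertwining
partial isometry whose two defect projections have trace at most $(1-1/D)^n$. The diagonal
argument gives a unitary.

(3) Let $u\in\M$ be a unitary. The proof of (1) gives positive contractions $h$ with finite
spectrum such that the traces of the powers of $\exp(2\pi ih)$ approximate those of $u$. By
the diagonal argument they can be made equal. Now apply (2).

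(4) The first assertion follows from \ref{Pproj}(2) and (3), and the second from (3). The
third follows since $V$ is a real vector space.
\end{proof}

\section{Maps from $C(X)$}

\begin{Lem}\label{LJ}
{\rm(1)} For each separable $C^*$-subalgebra $B\subset A_\infty$ there is a positive
contraction $e\in J$ which commutes with $B$ and acts as a unit on $B\cap J$.

{\rm(2)} Let $e\in M_\infty(J)_+$, and let $b\in M_\infty(A_\infty)$ be a positive contraction
with $\wh b\ge r$ for a constant $r>\rc(A)$. There is $v$ with $v^*v=e$ and
$vv^*\in\Her(b)$.
\end{Lem}

\begin{proof}
(1) This is the $\sigma$-ideal property (see \cite{KR}). It follows by taking a diagonal
sequence from a quasicentral approximate unit of $B\cap J$.

(2) Take positive lifts $(e_n)$ and $(b_n)$, with $\|b_n\|\le1$. Replacing $e_n$ by
$(e_n-\|\wh{e_n}\|^{1/2})_+$, we may assume that $d(e_n)\to0$ uniformly. For a small fixed
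$\eta$ and all large $n$ we then have $e_n\precsim g_{2\eta}(b_n)$. Choose $v_n$ with
$v_n^*v_n=(e_n-1/n)_+$ and $g_\eta(b_n)v_n=v_n$.
\end{proof}

Let ${\cal N}\subset U_\infty(A_\infty)$ be the group of finite products
$\prod_j\exp(2\pi ia_j)$ with $a_j$ selfadjoint and $\sum_j\wh{a_j}=0$ in $V$. It contains
all commutators. Indeed, the commutator of $u$ and $v$ is that of $u\oplus u^*\oplus1$ and
$v\oplus1\oplus v^*$, and these are products of exponentials.

\begin{Lem}\label{Ldet}
{\rm(1)} If $y\in{\cal N}\cap(1+M_k(J))$, then $[y]=0$ in $K_1(J)$.

{\rm(2)} Let $y_n\in U(M_k(A))$ with $[y_n]=0$ and $\|\Delta(y_n)\|\to0$. Then
$(y_n)\in{\cal N}$.
\end{Lem}

\begin{proof}
(1) The path $t\mapsto\prod_j\exp(2\pi ita_j)$ from $1$ to $y$ maps to a loop in
$U_\infty(\M)$. By \cite{HS}, the trace of its class in
$\pi_1(U_\infty(\M))\cong K_0(\M)$ is $\sum_j\wh{a_j}=0$. So the loop is null-homotopic by
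\ref{Pmaps}(4). Lifting the homotopy connects $y$ to $1$ through unitaries in $1+M_l(J)$,
for some $l$.

(2) We may multiply the $y_n$ by exponentials tending to $1$, and insert factors
$\exp(\pm2\pi ip)=1$ with $p$ a projection. So we may assume that each $y_n$ is a product of
exponentials whose exponents have total trace zero. Fix an integer $m>\rc(A)$. Fix $n$, and
regard $y=y_n$ as a constant sequence. Then $y\in{\cal N}$.

Write $\pi(y)=\exp(2\pi ih)$ with $0\le h\le1$ in $M_k(\M)$. Choose a projection
$p\in M_k(\M)$ with $\wh p=\wh h$. Lift $h$ and $p$ to positive contractions $a$ and $b$. Then
$y'=y\exp(-2\pi ia)\exp(2\pi ib)$ lies in ${\cal N}\cap(1+M_k(J))$. By (1) there are unitaries
$w_0=y'\oplus1,w_1,\dots,w_N=1$ in some $1+M_l(J)$ with $\|w_j-w_{j+1}\|<1/n$.

Let $W=\diag(w_0,\dots,w_N)\in1+M_L(J)$. Choose a positive contraction $e\in J$ acting as a
unit on the entries of $W-1$. Let $S=\exp(ie\otimes H)$, where $H$ is a selfadjoint scalar
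matrix such that $\exp(iH)$ shifts the $N+1$ blocks cyclically. Then
$$
WSW^*S^*=\diag(w_0,w_1w_0^*,\dots,w_Nw_{N-1}^*),
$$
which is within $1/n$ of $y'\oplus1$.

Choose a positive contraction $e'\in J$ with $e'e=e$. By \ref{LJ}(2) there is
$v\in M_{m,L-k}(A_\infty)$ with $v^*v=e'\otimes1_{L-k}$. Put $T=(e'\otimes1_k)\oplus v$. The map
$x\mapsto TxT^*$ is a homomorphism on the algebra of matrices for which $e'$ is a unit. Its
unitization takes $y'\oplus1$ to $y'\oplus1_m$. So $y'\oplus1_m$ is within $1/n$ of a
commutator of unitaries in $M_{k+m}(A_\infty)$.

Passing to a large coordinate, we find that $y_n\oplus1_m$ is within $2/n$ of
$$
W_nS_nW_n^*S_n^*\exp(-2\pi ib_n)\exp(2\pi ia_n).
$$
Here $W_n,S_n$ are unitaries and $a_n,b_n$ are positive contractions in $M_{k+m}(A)$, and
$\|\wh{a_n}-\wh{b_n}\|<1/n$. Since $m$ does not depend on $n$, we get $(y_n)\in{\cal N}$.
\end{proof}

\begin{Lem}\label{LK}
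Let $\phi_n,\psi_n:C(X)\to A$ be unital homomorphisms with $[\phi_n]=[\psi_n]$ in
$KL(C(X),A)$. Let $\Phi,\Psi:C(X)\to A_\infty$ be the maps they define. If $\Phi$ and $\Psi$
agree on $K_1(C(X))$, then they agree on $\underline K(C(X))$.
\end{Lem}

\begin{proof}
For a group $G$ write $G_\infty=\prod_nG/\bigoplus_nG$. Since $A_\infty$ is the inductive limit
of the algebras $\prod_{n\ge k}A$, the coordinates give natural maps
$\iota:K_i(A_\infty)\to K_i(A)_\infty$, and likewise with coefficients. By Lemma \ref{Lcol}, $A$
has finite stable rank. So there is $L$ such that $[p]=[q]$ in $K_0(A)$ implies
$p\oplus1_L\sim q\oplus1_L$ (\cite{Wa}), and such that $U(M_L(A))\to K_1(A)$ is onto
(\cite{Ri}). Hence $\iota$ is injective on $K_0$ and surjective on $K_1$. In particular $\Phi$
and $\Psi$ agree on $K_0$.

We show that $\iota$ is injective on $K_i(A_\infty)/mK_i(A_\infty)$. Let
$\xi=[p]-[q]\in K_0(A)$ and let $l>\|\rho_A(\xi)\|+\rc(A)+1$ be an integer. Then
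$q\precsim p\oplus1_l$, so $\xi+l[1]=[p']$ for a projection $p'$, and $p'\precsim1_{2l}$. Thus
the range of $\iota$ on $K_0$ consists exactly of the sequences with bounded traces. This is
a pure subgroup, which settles $i=0$.

For $i=1$ it suffices to show that $\ker\iota$ is divisible. Let $y=(y_n)$ with $[y_n]=0$.
Choose $a_n\in A_{s.a.}$ with $\wh{a_n}$ representing $\Delta(y_n)$, and put
$z=(\exp(2\pi ia_n/m))$. By \ref{Ldet}(2), $yz^{-m}\in{\cal N}$, so $[y]=m[z]$.

As $\Phi_*-\Psi_*$ vanishes on $K_0$ and $K_1$, the Bockstein sequence shows that it maps
$K_i(C(X);\Z/m)$ into the subgroup $K_i(A_\infty)/mK_i(A_\infty)$ of $K_i(A_\infty;\Z/m)$. Its
values are killed by $\iota$, because $[\phi_n]=[\psi_n]$. So they are zero.
\end{proof}

Suppose that $\Phi,\Psi:C(X)\to A_\infty$ are unital homomorphisms with
$\pi\circ\Phi=\pi\circ\Psi$. If $B\subset A_\infty$ is a separable $C^*$-subalgebra containing
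their ranges, they form a Cuntz pair with a class in $KK(C(X),B\cap J)$. In the limit over
$B$ these classes induce a map $\kappa(\Phi,\Psi):\underline K(C(X))\to\underline K(J)$. Its
composition with $\underline K(J)\to\underline K(A_\infty)$ is $\Phi_*-\Psi_*$, and on $K_1$ it
is given by $[z]\mapsto[\Phi(z)\Psi(z)^*]$. The following is the main step.

\begin{Prop}\label{Pmain}
Let $\Phi,\Psi$ be as above, with $\kappa(\Phi,\Psi)=0$. Suppose that for each $x\in X$ there
are a constant $r_x>\rc(A)$ and $f_x\in C(X)$, vanishing outside $O(x,\sigma)$, with
$0\le f_x\le1$ and $\wh{\Phi(f_x)}\ge r_x$. Then for each finite ${\cal F}\subset C(X)$ and
$\ep>0$ there is a unitary $w\in A_\infty$ with
$$
\|w\Phi(f)w^*-\Psi(f)\|<2\omega_f(\sigma)+\ep\qquad\text{for all }f\in{\cal F}.
$$
\end{Prop}

\begin{proof}
{\it Step 1.} There are $x_1,\dots,x_N\in X$ and a unitary $u\in1+M_{N+1}(J)$ such that,
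with $\theta(f)=\diag(f(x_1),\dots,f(x_N))$,
\begin{equation}\label{estab}
\|u(\Phi(f)\oplus\theta(f))u^*-\Psi(f)\oplus\theta(f)\|<\ep\qquad(f\in{\cal F}).
\end{equation}

Let $\xi:X\to\C^{\cal F}$ be the map whose coordinates are the members of ${\cal F}$. Let
$Y\supset\xi(X)$ be a finite polyhedron in the $\ep/4$-neighborhood of $\xi(X)$. Composition
with $\xi$ gives $\Phi',\Psi':C(Y)\to A_\infty$. Since $\underline K(C(Y))$ is countable, we can
choose $B$ so that this pair induces the zero map into $\underline K(J_0)$, where
$J_0=B\cap J$. By Section 2(7), its class in $KK(C(Y),J_0)$ is zero.

Let $\Theta$ be the representation of $C(Y)$ on $\ell^2\otimes J_0$ given by evaluation along a
dense sequence in which each term is repeated infinitely often. Then $\Theta\oplus0$, with a
zero summand of infinite multiplicity, is absorbing (\cite[Theorem 6]{Ka}). We use the stable
uniqueness theorem of Dadarlat and Eilers (\cite[Theorem 3.8]{DE}): if a Cuntz pair has zero
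class in $KK$ and an absorbing representation is added to both members, then the sums are
asymptotically conjugate by unitaries in $1+{\cal K}\otimes J_0$.

Take such a unitary which conjugates $\Phi'\oplus\Theta\oplus0$ very close to
$\Psi'\oplus\Theta\oplus0$ on the coordinate functions and on $1$. It almost commutes with
$1\oplus1\oplus0$. Compress it to the summand of $\Phi'$ together with the first $N$ summands
of $\Theta$, for $N$ large, and take the unitary part $u$. We can arrange in this way that the
error on the coordinate functions is less than $\ep/2$. Finally move each of the $N$ points of
$Y$, by less than $\ep/4$, to a point $\xi(x_i)$. This gives (\ref{estab}).

{\it Step 2.} By \ref{LJ}(1), choose a positive contraction $e\in J$ which commutes with the
ranges of $\Phi$ and $\Psi$, and acts as a unit on the entries of $u-1$ and on every
$\Phi(f)-\Psi(f)$. We construct $v_1,\dots,v_N\in J$ such that, for all $f\in C(X)$,
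\begin{equation}\label{ev}
\begin{gathered}
v_i^*v_i=e,\qquad ev_i=0,\qquad v_j^*\Phi(f)v_i=0\quad(j\ne i),\\
\|(\Phi(f)-f(x_i))v_i\|\le\omega_f(\sigma).
\end{gathered}
\end{equation}

Given $v_1,\dots,v_{i-1}$, choose a positive contraction $e_i\in J$ which commutes with the
range of $\Phi$ and acts as a unit on $e,v_1,\dots,v_{i-1}$. Put $b=(1-e_i)\Phi(f_{x_i})$. Then
$\wh b=\wh{\Phi(f_{x_i})}\ge r_{x_i}$. By \ref{LJ}(2) there is $v_i\in\overline{bA_\infty}$ with
$v_i^*v_i=e$. The factor $1-e_i$ gives the orthogonality relations in (\ref{ev}), and the
factor $\Phi(f_{x_i})$ gives the estimate.

{\it Step 3.} Let $T$ be the row $(e,v_1,\dots,v_N)$, and put
$$
w=1+T(u-1)T^*\in A_\infty .
$$
Represent $A_\infty$ faithfully and unitally on a Hilbert space ${\cal H}$, and let
${\cal H}_0=\ker(1-e)$. This subspace reduces $\Phi$ and $\Psi$. The entries of $u-1$ and the
operators $\Phi(f)-\Psi(f)$ are supported on it. By (\ref{ev}), the restriction
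$T_0:{\cal H}_0^{N+1}\to{\cal H}$ of $T$ is an isometry. With $Q=T_0T_0^*$ we have
$w=T_0uT_0^*+1-Q$, so $w$ is a unitary.

Fix $f\in{\cal F}$. Since $T_0$ is the inclusion on the first summand, we may define
$$
Z=\Phi(f)-T_0(\Phi(f)\oplus\theta(f))T_0^*=\Psi(f)-T_0(\Psi(f)\oplus\theta(f))T_0^* .
$$
The row $ZT_0$ has entries $0$ and $(\Phi(f)-f(x_i))v_i$, restricted to ${\cal H}_0$. By
(\ref{ev}) they have orthogonal ranges, so $\|ZQ\|\le\omega_f(\sigma)$. The same argument for
$\bar f$ gives $\|QZ\|\le\omega_f(\sigma)$.

Parrott's theorem (\cite{Par}) says that, by changing only the $(2,2)$ entry of a $2\times2$
operator matrix, its norm can be made equal to the larger of the norms of its first row and
its first column. So $Z=E+G$, where $\|E\|\le\omega_f(\sigma)$ and $G=(1-Q)G(1-Q)$. As
$wGw^*=G$, we obtain
$$
w\Phi(f)w^*-\Psi(f)=T_0\big[u(\Phi(f)\oplus\theta(f))u^*-\Psi(f)\oplus\theta(f)\big]T_0^*+wEw^*-E .
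$$
By (\ref{estab}) the norm of this is less than $\ep+2\omega_f(\sigma)$.
\end{proof}

{\bf Proof of Theorem \ref{MT1}}

\begin{proof}
Suppose that the theorem fails for some ${\cal F}$ and $\ep$. Fix a countable set
${\cal U}_0\subset U_\infty(C(X))$ representing all of $K_1(C(X))$. There are unital
homomorphisms $\psi_n:C(X)\to A$, none of which satisfies the conclusion, such that
$[\psi_n]=[h_1]$ and
$$
\|\wh{\psi_n(g)}-\wh{h_1(g)}\|\to0,\qquad\|\Delta(h_1(z)\psi_n(z)^*)\|\to0
$$
for all real $g\in C(X)$ and all $z\in{\cal U}_0$. Let $\Phi,\Psi_0:C(X)\to A_\infty$ be given by
$(h_1,h_1,\dots)$ and $(\psi_n)$. By \ref{Ldet}(2), $\Phi(z)\Psi_0(z)^*\in{\cal N}$ for
$z\in{\cal U}_0$. So $\Phi$ and $\Psi_0$ agree on $K_1$, and by Lemma \ref{LK} they agree on
$\underline K(C(X))$.

By \ref{Pmaps}(2), $\pi\circ\Phi$ and $\pi\circ\Psi_0$ are unitarily equivalent. By
\ref{Pmaps}(3) the unitary lifts to $A_\infty$. So some unitary conjugate $\Psi$ of $\Psi_0$
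satisfies $\pi\circ\Psi=\pi\circ\Phi$.

We check that $\kappa(\Phi,\Psi)=0$. Since ${\cal N}$ contains all commutators,
$\Phi(z)\Psi(z)^*\in{\cal N}$ for $z\in{\cal U}_0$. So $\kappa(\Phi,\Psi)$ vanishes on $K_1$ by
\ref{Ldet}(1). By \ref{Pmaps}(4) and the six-term sequences, the map
$\underline K(J)\to\underline K(A_\infty)$ is injective on each of the other summands. As
$\Phi_*=\Psi_*$, the map $\kappa(\Phi,\Psi)$ vanishes on those too.

By (\ref{eball}) and Section 2(3), the functions $f_x$ required in Proposition \ref{Pmain}
exist. Lift the resulting unitary to a sequence of unitaries in $A$. We find that $\psi_n$
satisfies the conclusion for large $n$, a contradiction.
\end{proof}

{\bf Proof of Theorem \ref{MT2}}

\begin{proof}
Apply Theorem \ref{MT1} to a finite $\ep$-net in the set of $1$-Lipschitz functions vanishing
at a fixed point, and let $\ep\to0$.
\end{proof}

\section{Optimality}

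By the {\it distribution} of a positive contraction $h$ we mean the map $f\mapsto\wh{f(h)}$ on
$C([0,1],\R)$. Distributions are given the topology of pointwise norm convergence.

\begin{Lem}\label{Lexist}
Let $A\in{\cal R}$. Let $\lambda:C([0,1],\R)\to\Aff(T(A))$ be unital and linear, with
$\lambda(f)>0$ for all nonzero $f\ge0$. Let $\ep>0$. Every positive contraction in $A$ whose
distribution is sufficiently close to $\lambda$ lies within $\ep$ of a positive contraction with
distribution $\lambda$.
\end{Lem}

\begin{proof}
For an integer $L\ge1$ put $r_j(t)=\min\{1,(5Lt-j)_+\}$. Call a positive contraction $h\in A$
{\it $L$-good} if
$$
\wh{r_{5i-2}(h)}<\lambda(r_{5i-3})<\wh{r_{5i-4}(h)}\qquad(1\le i\le L).
$$
This holds whenever the distribution of $h$ is close enough to $\lambda$. We show that within
$3/L$ of an $L$-good $h$ there are positive contractions with distribution arbitrarily close to
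$\lambda$. Iterating this for $L,2L,4L,\dots$, where $6/L<\ep$, proves the lemma.

By \ref{Pproj}(1) there are projections in $\M$ with
$$
r_{5i-1}(h)\le p_i^-\le r_{5i-2}(h),\qquad r_{5i-4}(h)\le p_i^+\le r_{5i-5}(h).
$$
Put $f_i=r_{5i-3}$. By \ref{Pproj}(3) there are projections $p_i^-\le q_i\le p_i^+$ with
$\wh{q_i}=\lambda(f_i)$. They decrease with $i$, and $\|h-L^{-1}\sum_{i=1}^Lq_i\|\le1/L$.

Set $q_0=1$, $f_0=1$, $q_{L+1}=0$ and $f_{L+1}=0$. By \ref{Pmaps}(1), the corner of
$q_i-q_{i+1}$ contains a positive contraction with distribution
$f\mapsto\lambda(f(f_i-f_{i+1}))$ in that corner. Its spectrum there lies within $1/L$ of $i/L$.
The sum $k$ of these elements has distribution $\lambda$, and $\|k-h\|\le2/L$ in $\M$.

Lift $k$ to a positive contraction $\tilde k\in A_\infty$, and lift $k-h$ to $x\in A_\infty$ with
$\|x\|\le2/L$. Choose $e$ as in \ref{LJ}(1) for $C^*(h,\tilde k,x)$. Then
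$(1-e)\tilde k+eh=h+(1-e)x$ is a positive contraction which lifts $k$ and lies within $2/L$ of
$h$. Its large coordinates are the required elements.
\end{proof}

{\bf Proof of Theorem \ref{MT3}}

\begin{proof}
We use unnormalized traces on $M_n(A)$. The thresholds are then $\theta\,\rc(A)$ and $\rc(A)$.

(1) Put $s=\theta\,\rc(A)$. Since $s<\rc(A)$, there are $a,b\in M_m(A)_+$ with $d(a)+s<d(b)$ and
$a\not\precsim b$. Choose $0<\eta<1/2$ with $g_{4\eta}(a)\not\precsim b$, and put
$f=\wh{g_\eta(a)}$. Choose $\eta',\gamma>0$ with $f+s+\gamma\le\wh{g_{2\eta'}(b)}$. Let $n=2m$,
and consider the family of measures on $[0,1]$
$$
\lambda=f\,\dt_1+s\,\dt_{2/3}+\gamma\,dt+(n-f-s-\gamma)\,\dt_0 .
$$
The mass at $0$ is at least $m>s$. Every ball of radius greater than $1/3$ contains $0$ or
$2/3$, so it has measure greater than $s$.

By \ref{Pproj}(1) there are projections $p,q\in M_n(\M)$ with
$$
g_{2\eta}(a)\le p\le g_\eta(a),\qquad g_{2\eta'}(b)\le q\le g_{\eta'}(b).
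$$
Both $\lambda-\wh p\,\dt_1$ and $\lambda-(n-\wh q)\dt_0$ are positive. Apply \ref{Pmaps}(1) to them
in the corners of $1-p$ and of $q$, and add $p$ to the first element. We obtain positive
contractions $k,k'\in M_n(\M)$ with distribution $\lambda$, such that $kp=p$ and $k'=qk'q$. So
$k$ and $k'$ have lifts of the form
$$
k_j=1-(1-g_{2\eta}(a))\,y_j\,(1-g_{2\eta}(a)),\qquad k'_j=g_{\eta'}(b)\,y'_j\,g_{\eta'}(b),
$$
where $y_j,y'_j\in M_n(A)$ are positive contractions.

We have $k_jg_{4\eta}(a)=g_{4\eta}(a)$. If $\|uk_ju^*-k'_j\|<t<1$ for some unitary $u$, then
$g_{4\eta}(a)\precsim(k_j-t)_+\precsim k'_j\precsim b$, which is false. So the unitary orbits of
$k_j$ and $k'_j$ are at distance at least $1$. For large $j$, Lemma \ref{Lexist} perturbs both
elements by less than $\ep/2$ to positive contractions with distribution $\lambda$. These define
the required $h_1$ and $h_2$. They are injective since $\gamma>0$, and they have the same
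invariant since $[0,1]$ is contractible.

(2) Take $s=0$, and replace $a,b$ by $a\oplus1_l,b\oplus1_l$, where $l>\rc(A)$. In stable rank
one, projections cancel from Cuntz subequivalence (\cite[Proposition 4.2]{RW}), so we still have
$a\not\precsim b$. In the construction above, $\lambda$ now has mass at least $l$ at each of $0$
and $1$. Every ball of radius greater than $1/2$ contains one of these points.
\end{proof}

{\bf Proof of Theorem \ref{MT4}}

\begin{proof}
The algebra is a variant of Villadsen's (\cite{Vi}).

{\it The construction.} Let $Y=\R P^2$ and let $L$ be its nontrivial complex line bundle. Since
$L\oplus L$ is trivial, there are a projection $p\in M_2(C(Y))$ with range $L$ and a unitary $s$
with $sps^*=1-p$. Let $X_m=(Y^m\times[0,1])/(Y^m\times\{0\})$ be the cone over $Y^m$.

Define a unitary $u\in A_1=M_2(C(X_1))$ by concatenating the following paths as $t$ decreases
from $1$ to $0$. First take $p+e^{i\vartheta}(1-p)$, with $\vartheta$ going from $\pi$ to $0$.
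Then take $\diag(1,e^{i\vartheta})$, with $\vartheta$ going from $0$ to $\pi$. Finally take
$\diag(-e^{i\vartheta},-1)$, with $\vartheta$ going from $\pi$ to $0$ and back. Thus $u=2p-1$ at
$t=1$, and $u=\diag(1,-1)$ at $t=0$. The eigenvalue lists that occur are
$\pm\{1,e^{i\vartheta}\}$ for $0\le\vartheta\le\pi$. In particular the spectrum of $u$ is $\T$.

Put $\beta^l_j(t)=\min\{1,(lt-j+1)_+\}$. For $1\le j\le l$ define surjections $X_{ml}\to X_m$ by
$(y_1,\dots,y_l,t)\mapsto(y_j,\beta^l_j(t))$, where $y_j\in Y^m$. We construct
$A_k=M_{n_k}(C(X_{m_k}))$, with $m_1=1$, $n_1=2$ and $m_{k+1}=l_km_k$. The connecting map
$A_k\to A_{k+1}$ is the diagonal sum of the pullbacks along these $l_k$ surjections and of the
evaluations at a finite list $E_k$ of points of $X_{m_k}$. Up to a permutation of the basis, the
image of $u$ in $A_k$ is
$$
u_k(y,t)=\bigoplus_{j=1}^{m_k}u(y_j,\beta^{m_k}_j(t))\ \oplus\ c_k,
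$$
where $c_k$ is a constant unitary of size $d_k=n_k-2m_k$.

We arrange inductively that $c_k$ is conjugate to $-c_k$. For each $t$, at most one of the numbers
$\beta_j^{m_k}(t)$ lies in $(0,1)$. So for each $x\in X_{m_k}$ there is $x'$ such that $u_k(x')$
is conjugate to $-u_k(x)$. Let $E_k$ consist of such pairs $x,x'$, so many that for every $i\le k$
the image of $E_k$ under a composition of the above surjections is $1/k$-dense in $X_{m_i}$. Then
choose $l_k\ge2$ so large that $2m_{k+1}/n_{k+1}>4/5$. This gives $2d_k<m_k$ for all $k$.

Let $A$ be the limit, and let $e_k\in A_k$ be a constant projection of rank two. For large $k$, the
image in $A_k$ of a nonzero $b\in(A_i)_+$ has two nonzero constant diagonal blocks, so
\begin{equation}\label{esmall}
e_k\precsim b\qquad\text{for all large }k.
\end{equation}
Hence $A$ is simple. As a simple AH-algebra with diagonal connecting maps, it has stable rank one
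(\cite{EHT}). Since $\dim X_{m_k}\le n_k+1$, we have $\rc(A)\le\liminf\rc(A_k)\le1/2$
(\cite{BRTTW}, \cite[Corollary 5.2]{To2}). So $A\in{\cal R}$.

{\it The invariants agree.} Let $f\in C(\T)_+$. Let $x(y,t)=ts(y)+(1-t)s_0$, where $s_0\in M_2$ is
the flip. Then $f(u)-xf(-u)x^*$ vanishes at $t=0$ and at $t=1$. So
$f(u)\precsim f(-u)\oplus t(1-t)1_2$ over $X_1$. The functions
$\beta_j^{m_k}(1-\beta_j^{m_k})$ are mutually orthogonal, and $c_k$ is conjugate to $-c_k$.
Summing over the blocks of $u_k$, we obtain
\begin{equation}\label{ecu}
f(u)\precsim f(-u)\oplus e_k\qquad\text{in }A,\text{ for every }k.
\end{equation}

Suppose that $f$ is neither zero nor invertible, and let $\ep>0$. Since $\T$ is connected, there
is a nonzero $g\in C(\T)_+$ with $(f-\ep)_+\oplus g\precsim f$. By (\ref{ecu}) and (\ref{esmall}),
$$
(f-\ep)_+(u)\precsim(f-\ep)_+(-u)\oplus g(-u)\precsim f(-u).
$$
So $f(u)\precsim f(-u)$ for every $f\in C(\T)_+$, and replacing $f(z)$ by $f(-z)$ gives the
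reverse. Every class in the Cuntz semigroup of $C(\T)$ is a countable sum of classes of positive
scalar functions (\cite{Ro}). So the two maps agree on Cuntz semigroups, and hence on traces. They
are homotopic, so they agree in $KL$. Finally $u(-u)^*=-1$ is a commutator in $U(M_2)$, so the
determinants agree.

{\it The orbits are at distance $2$.} Suppose that $\|wuw^*+u\|<2$. We may assume that $w$ is a
unitary in some $A_k$. Write $m,n,d$ for $m_k,n_k,d_k$. On the base $Y^m\times\{1\}$ the unitary
$u_k$ has finite spectrum. So we can choose $\zeta\in\T$ such that, for $v=\zeta u_k$, the element
$1-v$ is invertible on the base. Since $\|wvw^*+v\|<2$, the element $vw-wv$ is invertible on all
of $X_m$.

We use the intersection form of the local system with monodromies $v,w$ on a punctured torus
(compare \cite{Me}). Let $K$ be the kernel of the bundle map
$$
\C^n\oplus\C^n\to\C^n,\qquad(\xi,\eta)\mapsto(v-1)\eta-(w-1)\xi .
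$$
This map sends $((v-1)\alpha,(w-1)\alpha)$ to $(vw-wv)\alpha$, so it is onto. Thus $K$ is a vector
bundle of rank $n$ over $X_m$. With inner products linear in the first variable, put
$$
Q((\xi,\eta),(\xi',\eta'))=-i\big(\langle\xi,v\eta'\rangle-\langle\eta,w\xi'\rangle\big).
$$
On $K$ we have $\xi+v\eta=\eta+w\xi$. Taking norms shows that $Q$ is real on the diagonal of $K$,
so $Q$ is Hermitian on $K$.

The form is nondegenerate on $K$. Indeed, if $(\xi,\eta)$ is in its radical, then
$(-w^*\eta,v^*\xi)\in K^\perp$. This gives $\xi=(1-v)\alpha$ and $\eta=(1-w)\alpha$ for some
$\alpha$. Then $(vw-wv)\alpha=0$, so $\alpha=0$. Therefore $K=K_+\oplus K_-$, where $\pm Q$ is
positive definite on the subbundle $K_\pm$. Both subbundles are trivial, because $X_m$ is
contractible.

Now restrict to the base. Write $G=(1-v)^{-1}=\frac12-iC$ with $C$ selfadjoint. There $K$ is
parametrized by $\xi$, with $\eta=-G(w-1)\xi$ and $v\eta=G^*(w-1)\xi$. Substituting, we find that
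the quadratic form of $Q$ is
$$
-i\langle(w^*Gw-G)\xi,\xi\rangle=\langle C\xi,\xi\rangle-\langle Cw\xi,w\xi\rangle .
$$
Let $e$ be the constant projection of rank $d$ onto the block $c_k$. Then
$C=\lambda_+P_++\lambda_-P_-+eCe$, where $\lambda_+>\lambda_-$ and $P_++P_-+e=1$. Each of the
projections $P_\pm$ has range isomorphic to the Cartesian product $L^{\times m}$.

If $P_+\xi=e\xi=ew\xi=0$, then
$\langle C\xi,\xi\rangle=\lambda_-\|\xi\|^2\le\langle Cw\xi,w\xi\rangle$. So
$\xi\mapsto(P_+\xi,e\xi,ew\xi)$ is injective on $K_+$. In the same way
$\xi\mapsto(P_-\xi,e\xi,ew\xi)$ is injective on $K_-$. One of $K_\pm$ has rank at least
$n/2\ge m$. Hence $L^{\times m}\oplus\C^{2d}$ has a trivial subbundle of rank $m$, with a complement
of rank $2d<m$. This forces the $m$-th Chern class of $L^{\times m}$ to vanish. But that class is
the cross product of $m$ copies of the first Chern class of $L$, and its reduction modulo $2$
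generates $H^{2m}(Y^m;\Z/2)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BRTTW} B. Blackadar, L. Robert, A. Tikuisis, A. S. Toms and W. Winter, {\it An algebraic
approach to the radius of comparison}, Trans. Amer. Math. Soc. 364 (2012).
\bibitem{Ca} L. Cantier, {\it Towards a classification of unitary elements of $C^*$-algebras},
arXiv:2304.01761.
\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, {\it Classifying
$^*$-homomorphisms I: Unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.
\bibitem{CP} J. Cuntz and G. K. Pedersen, {\it Equivalence and traces on $C^*$-algebras},
J. Funct. Anal. 33 (1979).
\bibitem{DE} M. Dadarlat and S. Eilers, {\it Asymptotic unitary equivalence in $KK$-theory},
$K$-Theory 23 (2001).
\bibitem{DL} M. Dadarlat and T. Loring, {\it A universal multicoefficient theorem for the Kasparov
groups}, Duke Math. J. 84 (1996).
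\bibitem{EHT} G. A. Elliott, T. M. Ho and A. S. Toms, {\it A class of simple $C^*$-algebras with
stable rank one}, J. Funct. Anal. 256 (2009).
\bibitem{ELN} G. A. Elliott, C. G. Li and Z. Niu, {\it Classification of reduced free products of
nuclear $C^*$-algebras}, arXiv:2610.36459.
\bibitem{EHS} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White,
{\it Regular simple nuclear $C^*$-algebras}, arXiv:2610.09390.
\bibitem{Fu} X. Fu, {\it Stable rank one and Jiang--Su stability of tensor products},
arXiv:2612.35685.
\bibitem{GL} G. Gong and H. Lin, {\it Classification of homomorphisms from $C(X)$ to simple
$C^*$-algebras of real rank zero}, Acta Math. Sin. (Engl. Ser.) 16 (2000).
\bibitem{HS} P. de la Harpe and G. Skandalis, {\it D\'eterminant associ\'e \`a une trace sur une
alg\`ebre de Banach}, Ann. Inst. Fourier 34 (1984).
\bibitem{HW} S. Hua and S. White, {\it Uniqueness for embeddings of nuclear $C^*$-algebras into
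type II$_1$ factors}, arXiv:2601.08779.
\bibitem{Ka} G. G. Kasparov, {\it Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu},
J. Operator Theory 4 (1980).
\bibitem{KT} E. Kessinger and A. S. Toms, {\it Subquadratic growth and uniform property $\Gamma$},
arXiv:2607.23817.
\bibitem{KR} E. Kirchberg and M. R\o rdam, {\it Central sequence $C^*$-algebras and tensorial
absorption of the Jiang--Su algebra}, J. Reine Angew. Math. 695 (2014).
\bibitem{Ln1} H. Lin, {\it Classification of homomorphisms and dynamical systems},
Trans. Amer. Math. Soc. 359 (2007).
\bibitem{Ln2} H. Lin, {\it Homomorphisms from AH-algebras}, arXiv:1102.4631.
\bibitem{LN} H. Lin and Z. Niu, {\it Homomorphisms into simple ${\cal Z}$-stable $C^*$-algebras},
arXiv:1003.1760.
\bibitem{Ma} H. Matui, {\it Classification of homomorphisms into simple ${\cal Z}$-stable
$C^*$-algebras}, arXiv:1002.4790.
\bibitem{Me} W. Meyer, {\it Die Signatur von Fl\"achenb\"undeln}, Math. Ann. 201 (1973).
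\bibitem{Ni} Z. Niu, {\it Comparison radius and mean topological dimension: $\Z^d$-actions},
arXiv:1906.09171.
\bibitem{Pag} M. Pagliero, {\it Unital embeddings of the Jiang--Su algebra are not unique},
arXiv:2610.02174.
\bibitem{Par} S. Parrott, {\it On a quotient norm and the Sz.-Nagy--Foia\c s lifting theorem},
J. Funct. Anal. 30 (1978).
\bibitem{Ri} M. A. Rieffel, {\it The homotopy groups of the unitary groups of non-commutative tori},
J. Operator Theory 17 (1987).
\bibitem{Ro} L. Robert, {\it The Cuntz semigroup of some spaces of dimension at most two},
C. R. Math. Acad. Sci. Soc. R. Can. 35 (2013).
\bibitem{RW} M. R\o rdam and W. Winter, {\it The Jiang--Su algebra revisited},
J. Reine Angew. Math. 642 (2010).
\bibitem{Sc} C. Schafhauser, {\it Subalgebras of simple AF-algebras}, Ann. of Math. 192 (2020).
\bibitem{Sz} G. Szab\'o, {\it The uniqueness theorem for Kasparov theory}, arXiv:2601.23029.
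\bibitem{Th1} H. Thiel, {\it Ranks of operators in simple $C^*$-algebras with stable rank one},
Comm. Math. Phys. 377 (2020).
\bibitem{Th2} H. Thiel, {\it Ranks of operators and pureness of $C^*$-algebras}, arXiv:2610.06761.
\bibitem{Tm} J. Tomiyama, {\it Topological full groups and structure of normalizers in
transformation group $C^*$-algebras}, Pacific J. Math. 173 (1996).
\bibitem{To1} A. S. Toms, {\it Flat dimension growth for $C^*$-algebras}, J. Funct. Anal. 238 (2006).
\bibitem{To2} A. S. Toms, {\it Comparison theory and smooth minimal $C^*$-dynamics}, arXiv:0805.1688.
\bibitem{Va} A. Vaccaro, {\it Stable rank one, tracial local homogeneity and uniform property
$\Gamma$}, arXiv:2604.24682.
\bibitem{Vi} J. Villadsen, {\it Simple $C^*$-algebras with perforation}, J. Funct. Anal. 154 (1998).
\bibitem{Wa} R. B. Warfield, Jr., {\it Cancellation of modules and groups and stable range of
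endomorphism rings}, Pacific J. Math. 91 (1980).
\end{thebibliography}

\end{document}
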